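\documentclass[aps,prd,twocolumn,nofootinbib,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Gravitational Cherenkov Radiation in Fourth-Order Gravity:\\ Exact Rates and a Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the Cherenkov emission into all eight modes of $f(R,P,Q)$ gravity on a cosmological background, in the linear, high-frequency regime. The graviton power is finite without a cutoff. In place of the usual $E^4$ law, it never exceeds $\frac12Gm_2^2(1-c_T^2)E^2$, where $E$ is the particle energy, $m_2$ the ghost mass and $c_T$ the speed of long gravitational waves. On stable backgrounds with subluminal scalar modes we prove a sum rule: for a lightlike source, ghost emission cancels graviton and scalar emission exactly, at every momentum transfer. The net power of a massive body then has a finite limit as $E\to\infty$, which we give in closed form.
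\end{abstract}

\maketitle

Curvature terms beyond the Einstein--Hilbert one are hard to avoid. They are generated when quantum fields are renormalized in curved space-time \cite{birrell}, and they underlie many models of inflation and of the present cosmic acceleration. The resulting Extended Theories of Gravity (ETGs) \cite{review} propagate more than the two helicities of General Relativity (GR). A generic fourth-order action adds a scalar of mass $m_0$ and a spin-2 ghost of mass $m_2$ \cite{stelle,chiba,bogdanos}.

A particle that outruns the phase of one of these modes can radiate into it. De Laurentis, Capozziello and Basini \cite{source} posed this Cherenkov problem for general fourth-order actions, and proposed the rate $GM^4/2v$ for a particle of mass $M$ and speed $v$ (we set $c=\hbar=1$). That expression is Schwartz's rate for a tachyon in GR \cite{schwartz}. It counts only massless gravitons, rests on a frequency cutoff, and requires $v>1$.

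Ordinary particles can radiate when the background singles out a frame \cite{caves}. For gravitons of constant speed $c_T$, with $\Delta\equiv1-c_T^2$ small and positive, Moore and Nelson found the power $G\Delta^2E^4/12$ \cite{moore}. Their calculation has been extended to aether and scalar-tensor theories \cite{elliott,kimura,dalang} and to modified graviton dispersion relations \cite{kostelecky,artola}. Most recently, Dong {\it et al.} \cite{dong} obtained the scalar and tensor rates throughout Horndeski cosmology. There the field equations are of second order, and the classical point-source rates grow with the square of the cutoff. In ghost-free bigravity, Kimura {\it et al.} \cite{bigravity} estimated that mixing with a massive graviton lowers the tensor rate from $E^4$ to $E^2$; they did not compute the scalar sector.

In this paper we solve the problem for fourth-order gravity on a cosmological background, keeping every mode. We obtain three results which, to our knowledge, are new. The first is the emitted spectrum in closed form, Eqs.~(\ref{specT}) and (\ref{specS}), with the bound (\ref{bound}) on the graviton power. The second is the sum rule (\ref{sumrule}), which we also prove for Horndeski theories with a Weyl-squared term. The third is the finite high-energy limit (\ref{plateau}) of the net power. Our method is modeled on the fixed-momentum-transfer sum rules of electromagnetic media and gauge plasmas \cite{leontovich,agz}. Cancellations between positive and negative fluxes are known in Maxwell--Chern--Simons theory \cite{altschul}, and for binaries in quadratic gravity when the extra modes become massless \cite{binaries}.

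We use the signature $(-+++)$ and the action
\begin{equation}
{\cal A}=\frac{1}{16\pi G_0}\int d^4x\sqrt{-g}\,f(R,P,Q)+{\cal A}_m\,,
\label{action}
\end{equation}
where $P=R_{\alpha\beta}R^{\alpha\beta}$, $Q=R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$, and matter is minimally coupled. In terms of the Gauss--Bonnet invariant and the square of the Weyl tensor,
\begin{equation}
{\cal G}=R^2-4P+Q\,,\qquad {\cal C}=\tfrac13R^2-2P+Q\,,
\end{equation}
we write $f={\cal F}(R,{\cal G},{\cal C})$. Subscripts denote partial derivatives, and we set $\phi={\cal F}_R$ and $\xi={\cal F}_{\cal G}$. Note that ${\cal F}_{\cal C}=\frac12(f_P+4f_Q)$.

The background is a spatially flat Friedmann solution with Hubble rate $H$. We make the two approximations used in Refs.~\cite{kimura,dong}. The field is linear in the source, and it is computed at leading order for frequencies and wave numbers $\omega,k\gg H$. The background coefficients are then frozen and the perturbations of the cosmic fluid decouple.\footnote{The radiation must form in a time short compared with $H^{-1}$. For gravitons this means $m_2\sqrt{|\Delta|}\gg H$. All other limits are taken after the high-frequency one.} We do not expand in $\Delta$, $v$ or $k/m_2$ unless we say so. Perturbations of such actions have been studied in Refs.~\cite{defelice,akita,weyl,domenech}; we derive here the form that we need.

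Since ${\cal C}$ and its first variation vanish on the background, to second order $f$ equals a function of time plus
\begin{equation}
\phi(t)R+\xi(t){\cal G}+{\cal F}_{\cal C}\,{\cal C}+{\cal H}\,,
\label{expand}
\end{equation}
where
\begin{equation}
{\cal H}=\tfrac12{\cal F}_{RR}\,\delta R^2+{\cal F}_{R{\cal G}}\,\delta R\,\delta{\cal G}+\tfrac12{\cal F}_{{\cal G}{\cal G}}\,\delta{\cal G}^2\,.
\end{equation}
We fix the gauge completely by writing, in the local frame,
\begin{equation}
h_{00}=-2\Phi\,,\quad h_{0i}=w_i\,,\quad h_{ij}=-2\Psi\delta_{ij}+t_{ij}\,,
\end{equation}
with $w_i$ transverse and $t_{ij}$ transverse and traceless. We work in Fourier space, where squares stand for squared moduli, and put $U=k^2(\Phi+\Psi)$.

Consider the field equations of the first two terms of (\ref{expand}). They contain second derivatives of the metric only through the double dual of the Riemann tensor, contracted with
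\begin{equation}
\phi g_{\mu\nu}-4\nabla_\mu\nabla_\nu\xi=A\,{\rm diag}(-c_T^2,1,1,1)\,,
\end{equation}
where
\begin{equation}
A=\phi+4H\dot\xi\,,\qquad \Delta=1-c_T^2=\frac{4(H\dot\xi-\ddot\xi)}{A}\,.
\end{equation}
In GR the same contraction is made with $g_{\mu\nu}$. The quadratic Lagrangian is therefore $A$ times that of GR, with the purely spatial terms multiplied by $c_T^2$:
\begin{align}
A\big[&\tfrac14(\omega^2-c_T^2k^2)t_{ij}^2+\tfrac12k^2w_i^2\nonumber\\
&+(2c_T^2k^2-6\omega^2)\Psi^2-4k^2\Phi\Psi\big]\,.
\label{einstein}
\end{align}
Up to a total derivative, the Weyl term is \cite{weyl}
\begin{equation}
{\cal C}=\tfrac12(\omega^2-k^2)^2t_{ij}^2+k^2(\omega^2-k^2)w_i^2+\tfrac43U^2\,.
\end{equation}
For the last term we vary ${\cal G}={\cal C}-2P+\frac23R^2$ about $R_{\mu\nu}=(\dot H+3H^2)g_{\mu\nu}-2\dot H\delta^0_\mu\delta^0_\nu$. This gives $\delta{\cal G}=4H^2\delta R+8\dot H\delta G_{00}$, with
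\begin{equation}
\delta R=6(\omega^2-k^2)\Psi+2U\,,\quad \delta G_{00}=-2k^2\Psi\,.
\label{curv}
\end{equation}
Completing the square, we find
\begin{equation}
{\cal H}=A\left[\frac{(\delta R-3b\,\delta G_{00})^2}{6m_0^2}+\frac32\lambda\,\delta G_{00}^2\right].
\label{hessian}
\end{equation}
With $\Gamma={\cal F}_{RR}+8H^2{\cal F}_{R{\cal G}}+16H^4{\cal F}_{{\cal G}{\cal G}}$, the parameters of the problem are $\Delta$ and
\begin{align}
G&=\frac{G_0}{A}\,,\quad m_2^2=-\frac{A}{f_P+4f_Q}\,,\quad m_0^2=\frac{A}{3\Gamma}\,,\nonumber\\
b&=-\frac{8\dot H({\cal F}_{R{\cal G}}+4H^2{\cal F}_{{\cal G}{\cal G}})}{3\Gamma}\,,\nonumber\\
\lambda&=\frac{64\dot H^2({\cal F}_{RR}{\cal F}_{{\cal G}{\cal G}}-{\cal F}_{R{\cal G}}^2)}{3A\Gamma}\,.
\end{align}
We assume that $G$, $m_2^2$ and $m_0^2$ are positive and that $m_0\neq m_2$.

Now add the coupling $\frac12h_{\mu\nu}T^{\mu\nu}$, and let $\rho=T^{00}$ and $T=T^\mu{}_\mu$. The three sectors are
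\begin{align}
{\cal L}_T={}&\frac{t_{ij}^2}{64\pi G}\left[\omega^2-c_T^2k^2-\frac{(\omega^2-k^2)^2}{m_2^2}\right]+\frac{t_{ij}T^{ij}}{2}\,,\nonumber\\
{\cal L}_V={}&\frac{k^2w_i^2}{32\pi G}\left[1-\frac{\omega^2-k^2}{m_2^2}\right]+w_iT^{0i}\,,\nonumber\\
{\cal L}_S={}&\frac{1}{16\pi G}\bigg[6(\Sigma-\Omega)\Psi^2-4U\Psi-\frac{2U^2}{3m_2^2}\nonumber\\
&+\frac{2(3\Omega\Psi+U)^2}{3m_0^2}\bigg]-\frac{\rho U}{k^2}-T\Psi\,,
\label{sectors}
\end{align}
where
\begin{equation}
\Omega=\omega^2-(1-b)k^2\,,\quad \Sigma=\left(b-\tfrac13\Delta\right)k^2+\lambda k^4\,.
\end{equation}
The last term in the bracket of ${\cal L}_S$ is equivalent to $4\varphi(3\Omega\Psi+U)-6m_0^2\varphi^2$, with $\varphi$ an auxiliary field. We set $\chi=\Psi-\varphi$ and eliminate $U$ by its algebraic equation. Apart from an instantaneous term proportional to $\rho^2/k^4$, which does no work, we get
\begin{align}
{\cal L}_S={}&\frac{3}{8\pi G}\big[(\Omega-m_0^2)\varphi^2-(\Omega-m_2^2)\chi^2+\Sigma(\varphi+\chi)^2\big]\nonumber\\
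&-T(\varphi+\chi)+\frac{3m_2^2}{k^2}\rho\chi\,.
\label{LS}
\end{align}

The dispersion relations can now be read off. Define
\begin{equation}
z=k^2\,,\qquad q^2=k^2-\omega^2\,,\qquad y=q^2/z\,,
\end{equation}
and the constants
\begin{equation}
\theta=1-\frac{m_0^2}{m_2^2}\,,\quad \sigma=\frac{b-\Delta/3}{\theta}\,,\quad \nu=\frac{\lambda m_2^2}{\theta}\,.
\end{equation}
The two tensor branches, each with two polarizations, are
\begin{equation}
\omega^2=z+m_2^2s\,,\qquad s(s-1)=\frac{\Delta z}{m_2^2}\,.
\label{dispT}
\end{equation}
The two vector polarizations have $\omega^2=z+m_2^2$, and we assign them $s=1$. The two scalar branches are
\begin{align}
\omega^2&=(1-b)z+m_0^2+\theta m_2^2s\,,\nonumber\\
s(s-1)&=\frac{\sigma z}{m_2^2}+\frac{\nu z^2}{m_2^4}\,,
\label{dispS}
\end{align}
with eigenvector $(\varphi,\chi)=(1-s,s)$. On this vector the source in (\ref{LS}) is $-(T+3x\rho)$, where
\begin{equation}
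x=-m_2^2s/z\,.
\end{equation}
The $\omega^2$ derivative of the bracket in (\ref{LS}) is $(1-s)^2-s^2=1-2s$, and the tensor bracket gives the same value. Each pole thus has the residue
\begin{equation}
Z=\frac{1}{1-2s}\,,
\end{equation}
and the branches with $Z<0$ make up the five ghost polarizations.

We call the background {\it stable} if, for every $k>0$, the roots $s$ in each of (\ref{dispT}) and (\ref{dispS}) are real and distinct and give $\omega^2\ge0$. If $\Delta<0$, the tensor frequencies are complex for $k>m_2/(2\sqrt{|\Delta|})$. If $\Delta>1$, long waves have $\omega^2<0$. Stability therefore requires $0\le\Delta\le1$. It also requires $\nu\geq0$, and at large $k$ the squared scalar speeds tend to $1-b\pm|\theta|\sqrt\nu$. We call the scalars {\it subluminal} if both limits are below one:
\begin{equation}
b>|\theta|\sqrt\nu\,.
\label{sublum}
\end{equation}
From here on the background is taken to be stable.

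We turn to the radiation. The source is a spherical, stress-free body of mass $M$, energy $E$ and constant velocity ${\bf v}$:
\begin{equation}
T^{\mu\nu}(\omega,{\bf k})=2\pi\delta(\omega-{\bf k}\cdot{\bf v})\,E\,F(q^2)\,v^\mu v^\nu\,.
\end{equation}
Here $v^\mu=(1,{\bf v})$, and $F$ is the Fourier transform of the rest-frame density, normalized to $F(0)=1$. This tensor is conserved, and a point particle has $F=1$. Let $\epsilon=1-v^2$, so that $\epsilon E^2=M^2$. Omitting the $\delta$-function, we have $\rho=EF$ and $T=-\epsilon\rho$. The squared velocity transverse to ${\bf k}$ is $y-\epsilon$. The squared vector and tensor projections of $T^{\mu\nu}$ are then $\rho^2(y-\epsilon)$ and $\frac12\rho^2(y-\epsilon)^2$.

The power lost by the body is the work $W=\frac12\int d^3x\,T^{\mu\nu}\partial_th_{\mu\nu}$ done on its retarded field. The real part of the response is even in $\omega$ and drops out, so only the poles contribute. A mode with Lagrangian $(\omega^2-\omega_k^2)\psi^2/2Z+j\psi$ near its pole gives
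\begin{align}
W&=\pi\int\frac{d^3k}{(2\pi)^3}\,Z|j|^2\,|{\bf k}\cdot{\bf v}|\,\delta\big(({\bf k}\cdot{\bf v})^2-\omega_k^2\big)\nonumber\\
&=\frac{1}{8\pi v}\int_{y>\epsilon}Z|j|^2\,dz\,.
\end{align}
With the normalizations of (\ref{sectors}) and (\ref{LS}), each branch therefore receives
\begin{equation}
W=\frac{GE^2}{2v}\int_{y>\epsilon}Z\,N\,F^2\,dz\,,
\label{master}
\end{equation}
where, after the sum over polarizations,
\begin{equation}
N=\begin{cases}(y-\epsilon)^2&\text{tensor},\\ -4y(y-\epsilon)&\text{vector},\\ \frac13(3x-\epsilon)^2&\text{scalar}.\end{cases}
\label{weights}
\end{equation}
This formula holds on every stable background.

Two limits test it. In Minkowski space $\Delta=b=\lambda=0$ and every mode has $y\le0$. A source with $v\le1$ then emits nothing. In particular, the rate vanishes for the subluminal massive quanta to which it was applied in Ref.~\cite{source}. For a point tachyon, with $E^2=M^2/(v^2-1)$, the ghost branches have $x=y$, and their three weights (\ref{weights}) add up to $\frac43\epsilon^2$. The dependence on $y$ cancels, as Lorentz invariance demands. With $\Theta$ the step function and $\omega_i=m_iv/\sqrt{v^2-1}$, we obtain
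\begin{align}
\frac{dW}{d\omega}={}&\frac{GM^2(v^2-1)}{v}\,\omega\nonumber\\
&\times\left[1-\tfrac43\Theta(\omega-\omega_2)+\tfrac13\Theta(\omega-\omega_0)\right].
\end{align}
The first term is the divergent spectrum of Refs.~\cite{schwartz,source}. The massive modes cancel it above the higher threshold.

In the second limit, $m_2\to\infty$, the surviving scalar has $Z=1$ and $\omega^2=m_0^2+(1-2b+\Delta/3)k^2-\lambda k^4$. This shows the $k^4$ term known in $f(R,{\cal G})$ gravity \cite{defelice}. The theory $R+g({\cal G})$ belongs to the Horndeski class, and for it our source $T+(3b-\Delta)\rho$ and its normalization agree with Eqs.~(3.9) and (3.10) of Ref.~\cite{dong}.

Let us now take $v\le1$. The vector modes and the tensor ghost have $y<0$ and are never emitted. The graviton, which is the tensor branch with $s\leq0$, can be emitted if $\Delta>0$. Put
\begin{equation}
a=1+q^2/m_2^2\,.
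\end{equation}
Eq.~(\ref{dispT}) gives $s=-q^2/m_2^2$ and $z=aq^2/\Delta$, so that $y=\Delta/a$ and $Z\,dz=dq^2/\Delta$. With $[X]_+=\max(X,0)$, the graviton spectrum is
\begin{equation}
\frac{dW_T}{dq^2}=\frac{GE^2F^2}{2v\Delta}\left[\frac{\Delta}{a}-\epsilon\right]_+^2 .
\label{specT}
\end{equation}
For a point particle with $v>c_T$, its integral is
\begin{equation}
W_T=\frac{Gm_2^2E^2}{2v}\left(\Delta-\frac{\epsilon^2}{\Delta}-2\epsilon\ln\frac{\Delta}{\epsilon}\right).
\label{WT}
\end{equation}
No cutoff is needed, because the Weyl term drives the phase velocity back to one for $k\gg m_2/\sqrt\Delta$. The possibility of such a return to the speed of light was stressed in Ref.~\cite{rainbows}.

Recoil can be included exactly in this channel, at tree level. Take an elementary particle of spin $S=0$ or $\frac12$ and momentum $p=vE$. Energy and momentum conservation fix the component of ${\bf p}$ along ${\bf k}$ to be $(E\omega+q^2/2)/k$. The transverse component then obeys
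\begin{equation}
p_\perp^2=y\left(E^2-E\omega-\tfrac14q^2\right)-M^2\,.
\end{equation}
For a unit polarization tensor $e_{ij}$, the matrix element of $e_{ij}T^{ij}$ is $2e_{ij}p^ip^j$ for $S=0$ and $e_{ij}p^j\bar u'\gamma^iu$ for $S=\frac12$. The spin average of two transverse Dirac currents is $4p^ip^l+q^2\delta^{il}$. Summed over polarizations, the squared matrix element is thus $2p_\perp^2(p_\perp^2+Sq^2)$. The golden rule, with squared coupling $8\pi GZ$, gives
\begin{equation}
W_T=\frac{G}{2\Delta pE}\int_{p_\perp^2>0}p_\perp^2\,(p_\perp^2+Sq^2)\,dq^2\,.
\label{recoil}
\end{equation}
On this domain $\omega<E$, so that
\begin{equation}
p_\perp^2+\tfrac14q^2=y\left(E-\tfrac12\omega\right)^2-M^2\le E^2(y-\epsilon)\,.
\end{equation}
The integrand of (\ref{recoil}) is at most $(p_\perp^2+q^2/4)^2$. Hence recoil can only lower the rate (\ref{WT}). Moreover $y-\epsilon\le v^2y$, because $y\le1$. With or without recoil, and at every energy, we conclude that
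\begin{equation}
W_T\le\tfrac12\,G\,m_2^2\,\Delta\,E^2\,.
\label{bound}
\end{equation}

The constant in (\ref{bound}) is optimal. For $M=S=0$ and at leading order in small $\Delta$, the substitution $q=m_2\sinh\tau'$ evaluates (\ref{recoil}) as
\begin{equation}
W_T=\frac{Gm_2^2\Delta E^2}{2}\left[1-\frac{4(\tau-\tanh\tau)}{\zeta}-\frac{2\ln\cosh\tau}{\zeta^2}\right],
\end{equation}
where $\zeta=E\sqrt\Delta/m_2=\frac12\sinh2\tau$. The bracket tends to one for $\zeta\gg1$. For $\zeta\ll1$ it behaves as $\zeta^2/6$, which reproduces the rate $G\Delta^2E^4/12$ of Ref.~\cite{moore}.

We next evaluate the scalar emission, assuming (\ref{sublum}). We label the two branches by the sign $\pm$ of $Z$. On each of them $q^2=z-\omega^2(z)$ is continuous, is negative at $z=0$, and tends to $+\infty$. Each branch therefore reaches every value $q^2\ge0$.

At fixed $q^2$, on the other hand, $s=(bz-q^2-m_0^2)/\theta m_2^2$. Eq.~(\ref{dispS}) becomes a quadratic equation for $z$, whose leading coefficient is proportional to $b^2-\theta^2\nu>0$. The two branches never cross, so they supply two different roots $z_\pm>0$, and there can be no others. It follows that $z_\pm(q^2)$ are smooth and increasing for $q^2\ge0$. The other two coefficients have degrees one and two in $q^2$, so $z_\pm=O(q^2)$ at infinity.

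In the variable $x$, Eq.~(\ref{dispS}) reads
\begin{equation}
z(x^2-\nu)=m_2^2(\sigma-x)\,,\quad z(b+\theta x)=q^2+m_0^2\,.
\label{conic}
\end{equation}
Eliminating $z$ and using $b-\theta\sigma=\Delta/3$, we find
\begin{equation}
ax^2+\frac{\Delta}{3}x-b\sigma-\nu\,\frac{q^2+m_0^2}{m_2^2}=0\,.
\label{quadratic}
\end{equation}
Since $1/Z=1+2xz/m_2^2$, the first of Eqs.~(\ref{conic}) gives $m_2^2dx=-(x^2-\nu)Z\,dz$. The second then gives
\begin{align}
dq^2&=\left[(b+\theta x)\left(1+\frac{2xz}{m_2^2}\right)-\theta(\sigma-x)\right]Z\,dz\nonumber\\
&=\left(2ax+\tfrac13\Delta\right)Z\,dz\,.
\label{jacobian}
\end{align}
The values $x_\pm$ differ because $z_\pm$ do, so they are the two roots of (\ref{quadratic}). The sign of (\ref{jacobian}) identifies them:
\begin{align}
x_\pm&=\frac{-\Delta/3\pm r}{2a}\,,\qquad z_\pm=\frac{q^2+m_0^2}{b+\theta x_\pm}\,,\nonumber\\
r&=\left[\frac{\Delta^2}{9}+4a\left(b\sigma+\nu\,\frac{q^2+m_0^2}{m_2^2}\right)\right]^{1/2}>0\,.
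\label{roots}
\end{align}
Inserting these in (\ref{master}), we obtain the spectra of the scalar ($+$) and of the helicity-zero ghost ($-$):
\begin{equation}
\frac{dW_\pm}{dq^2}=\pm\frac{GE^2F^2}{6vr}\,(3x_\pm-\epsilon)^2\,\Theta(q^2-\epsilon z_\pm)\,.
\label{specS}
\end{equation}

The roots obey $x_+-x_-=r/a$ and $x_++x_-=-\Delta/3a$. Wherever both channels are open, therefore,
\begin{equation}
\frac{d(W_++W_-)}{dq^2}=-\frac{GE^2F^2}{2v}\left(\frac{\Delta}{a^2}+\frac{2\epsilon}{a}\right).
\label{sumS}
\end{equation}
The parameters $m_0$, $b$ and $\lambda$ have disappeared. Now let the source be lightlike, that is, take $\epsilon\to0$ at fixed $E$. All thresholds go to zero, and (\ref{sumS}) is exactly the opposite of (\ref{specT}). We have proved that {\it on every stable background with subluminal scalars, a lightlike source with any profile $F$ satisfies}
\begin{equation}
\frac{dW_T}{dq^2}+\frac{dW_+}{dq^2}+\frac{dW_-}{dq^2}=0\quad\text{for all }q^2>0\,.
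\label{sumrule}
\end{equation}
Such a source radiates, but it feels no drag.

The separate fluxes are also elementary. For $\lambda=0$ we have $x^2Z\,dz=-m_2^2dx$, and $x_\pm\to0$ at large $q^2$. A lightlike point source then gives $W_T=\frac12Gm_2^2\Delta E^2$ and
\begin{equation}
W_\pm=\frac{Gm_2^2E^2}{4}\left(-\Delta\pm\sqrt{\Delta^2+36\,b\,\sigma}\right).
\label{Wpm}
\end{equation}
For $\lambda\ne0$ the two spectra have the opposite tails $\pm\frac34Gm_2^2E^2\sqrt\nu\,F^2/q^2$. Each flux then depends logarithmically on the size of the source.

The sum rule is not special to the action (\ref{action}). Take any Horndeski theory with a Weyl-squared term \cite{domenech}. The metric part of the Horndeski Lagrangian again has the high-frequency form (\ref{einstein}) \cite{kyy}, so (\ref{specT}) and (\ref{bound}) still hold. Second derivatives of the metric enter the scalar equation only through the Riemann tensor, whose rotation-invariant parts are those in (\ref{curv}). Allowing even for $n$ scalars, we need only replace ${\cal H}/A$ by
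\begin{equation}
\sum_i\varphi_i\,(\alpha_i\,\delta R+\beta_i\,\delta G_{00})+\sum_{i,j}\varphi_iB_{ij}\varphi_j\,,
\end{equation}
with constant $\alpha_i,\beta_i$ and with $B_{ij}$ affine in $\omega^2$ and $z$. Suppose that there are $n+1$ scalar branches, with distinct values $\omega^2\ge0$ and limiting speeds below one.

We put $\chi=\Psi-\frac12\sum_i\alpha_i\varphi_i$ and eliminate $U$ as before. The bracket in (\ref{LS}) becomes a quadratic form with matrix $K$, affine in $q^2$ and $z$, such that
\begin{equation}
K_{\chi\chi}=q^2+m_2^2-\tfrac13\Delta z\,,\qquad K_{\chi i}\propto z\,.
\label{K}
\end{equation}
A lightlike source couples only through $3m_2^2\rho\chi/z$. Fix $q^2>0$ and let $D(z)=(K^{-1})_{\chi\chi}$. No limiting speed equals one, so $\partial K/\partial z$ is invertible. Hence $\det K$ has degree $n+1$ in $z$, and $D=O(1/z)$. By the continuity argument used above, each branch supplies one zero of $\det K$, and these are all of its zeros.

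Each branch contributes $\frac32Gm_2^4E^2F^2$ times the residue of $D/z^2$ to $dW/dq^2$. These residues add up to $-D'(0)$. From (\ref{K}) we have $1/D=q^2+m_2^2-\Delta z/3+O(z^2)$, so $D'(0)=\Delta/(3m_2^4a^2)$. The total scalar spectrum is $-GE^2F^2\Delta/2a^2$, and it cancels (\ref{specT}) once more.

We return to the action (\ref{action}) and let $E\to\infty$ at fixed $M$, with $F$ smooth and rapidly decreasing. For $\Delta>0$, Eqs.~(\ref{specT}) and (\ref{sumS}) give the net power
\begin{align}
W={}&\frac{GM^2}{2v}\int_0^\infty F^2\left(\frac{[y-\epsilon]_+^2-y^2}{\epsilon\Delta}-\frac2a\right)dq^2\nonumber\\
&-W_{\rm th}\,,
\label{net}
\end{align}
where $y=\Delta/a$. The term $W_{\rm th}$ removes the closed intervals $0<q^2<\epsilon z_\pm$, which the integral wrongly includes. The first fraction in the integrand is bounded in modulus by $2/a$ and tends to $-2/a$. By dominated convergence, the first line of (\ref{net}) tends to $-2GM^2m_2^2I$, where
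\begin{equation}
I=\int_0^\infty\frac{F^2(q^2)}{q^2+m_2^2}\,dq^2\,.
\end{equation}
Since $z_\pm$ are smooth and grow at most linearly, the two intervals have lengths $\epsilon z_\pm(0)+O(\epsilon^2)$. Thus
\begin{equation}
W_{\rm th}\to\frac32\,GM^2\,\frac{z_+x_+^2-z_-x_-^2}{r}\bigg|_{q^2=0}\,.
\end{equation}
By (\ref{conic}), the numerator equals $-m_2^2r/a+\nu(z_+-z_-)$. From (\ref{quadratic}) we have
\begin{equation}
a(b+\theta x_+)(b+\theta x_-)=(b^2-\theta^2\nu)\,\frac{q^2+m_0^2}{m_2^2}\,,
\end{equation}
so that (\ref{roots}) gives $z_+-z_-=-\theta m_2^2r/(b^2-\theta^2\nu)$. Collecting the terms, we find that {\it under the hypotheses of the sum rule, the net power saturates}:
\begin{equation}
\lim_{E\to\infty}W=GM^2m_2^2\left[\frac32+\frac{3\,\theta\nu}{2(b^2-\theta^2\nu)}-2I\right].
\label{plateau}
\end{equation}
The limit does not depend on the value of $\Delta>0$. If $\Delta=0$, the first fraction in the integrand of (\ref{net}) is absent and $2I$ is replaced by $I$. For a body of size $\ell\ll1/m_2$ one has $I\simeq2\ln(1/m_2\ell)$. A sufficiently small body therefore gains energy slowly, at the expense of the ghost field.

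The hypotheses are met by actual solutions. Take $f=R+g({\cal G})-\alpha\,{\cal C}$, with $\alpha>0$, and dust of density $\rho_m$. Then $\lambda=0$ and $b=-2\dot H/3H^2$. The Weyl term does not affect the background, which obeys \cite{defelice}
\begin{align}
3H^2A&=\tfrac12({\cal G}g'-g)+8\pi G_0\rho_m\,,\nonumber\\
2A\dot H&=AH^2\Delta-8\pi G_0\rho_m\,,
\end{align}
with $A=1+4Hg''\dot{\cal G}$. Prescribe the $\Lambda$CDM expansion near an epoch with matter fraction $0<b<1/3$, where $\dot{\cal G}<0$. The first equation is then a linear second-order equation for $g$, and it implies the second. Its initial data can be chosen so that $1/2<A<1$. This gives $g''>0$ and $0<\Delta=3b(1/A-1)<3b$.

In this example $m_0^2$ is positive and of order $H^2/(1-A)$, so $m_0\ll m_2$ for small $\alpha$. Then $\sigma>0$, and $s\ge-\sigma z/m_2^2$ implies $\omega^2\ge(1-2b)k^2$ on the scalar branches. Likewise $\omega^2\geq(1-\Delta)k^2$ on the tensor branches. The background is stable and satisfies (\ref{sublum}). Eq.~(\ref{Wpm}) reduces to
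\begin{equation}
W_T+W_+=-W_-=\tfrac32\,b\,Gm_2^2E^2\,.
\label{example}
\end{equation}

Some numbers show the size of the effect. For $\epsilon\ll\Delta$ and $m_2\ll E\sqrt\Delta$, the graviton power is
\begin{equation}
W_T\simeq0.05\,\Delta\left(\frac{m_2}{\rm eV}\right)^2\left(\frac{E}{10^{20}\,{\rm eV}}\right)^2\frac{\rm eV}{\rm s}\,.
\end{equation}
The emission is concentrated at $q\sim m_2$, so it does not resolve a proton when $m_2$ is far below the hadronic scale. The ratio to the rate of Ref.~\cite{moore} is $6m_2^2/(\Delta E^2)$. It equals $6\times10^{-25}$ for $m_2=1\,$eV, $\Delta=10^{-15}$ and $E=10^{20}\,$eV.

At this energy and over a distance $L=10\,$Mpc, one has $(GEL)^{-1/2}\simeq1\,$keV. By (\ref{bound}), a particle arriving with this energy has lost at most half of its initial energy to gravitons whenever
\begin{equation}
m_2\sqrt{1-c_T^2}\lesssim1\,{\rm keV}\,.
\end{equation}
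For $m_2\lesssim1\,$keV, graviton emission by cosmic rays thus places no limit on $c_T$, in contrast with $1-c_T<2\times10^{-15}$ for $m_2=\infty$ \cite{moore}. Direct measurements of $c_T$ at low frequency are unaffected. If the ghost is excluded from final states, as in Ref.~\cite{fakeons}, only the positive fluxes remain. In the model (\ref{example}), with $b\simeq0.3$, the arrival of such particles would then require $m_2\lesssim1.5\,$keV.

These estimates assume that the linear theory applies along the whole path, with no screening or strong coupling. The sum rule and the limit (\ref{plateau}) are classical statements for retarded fields, and they do not address the nonlinear or quantum stability of the ghost. Within this regime, the Cherenkov rate in fourth-order ETGs is set by the spin-2 mass, and the growth of the net loss with energy cancels among the modes.

\end{document}
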